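\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amsfonts}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\RR{\mathbb{R}}
\def\loc{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the regularity of self-similar profiles for
  Smoluchowski's coagulation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ca\~nizo and Mischler proved that self-similar profiles of
  Smoluchowski's equation are infinitely differentiable when the
  kernel is a linear combination of terms
  $x^\alpha y^\beta + x^\beta y^\alpha$ of the same degree. We give an
  elementary proof of this theorem, in which the effect of very small
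  clusters is removed by a geometric series and a whole derivative is
  gained at each step. It needs no fractional derivatives, no estimate
  at $y=0$ beyond the definition of a profile, and no distinction of
  cases according to the sign of $\alpha$. We also give short
  self-contained proofs of their results on the behavior at $y=0$ and
  on partial uniqueness.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The equation and its profiles}

Smoluchowski's equation describes a population of clusters which grow
by merging in pairs. The density $f(t,y)$ of clusters of size $y>0$
evolves according to $\partial_t f = \mathcal{C}(f)$, where
\begin{equation*}
  \mathcal{C}(f)(y) :=
  \frac12 \int_0^y a(z,y-z) f(z) f(y-z)\,dz
  - f(y) \int_0^\infty a(y,z) f(z)\,dz
\end{equation*}
and the \emph{kernel} $a$ is symmetric and nonnegative. We are
concerned with the kernels
\begin{equation}
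  \label{eq:kernel}
  \begin{gathered}
    a(x,y) = x^\alpha y^\beta + x^\beta y^\alpha,
    \\
    -1 < \alpha \le \beta < 1, \qquad
    \lambda := \alpha+\beta \in (-1,1),
  \end{gathered}
\end{equation}
and with their linear combinations. Throughout we put
$\kappa := 1-\lambda$ and $M_\mu[g] := \int_0^\infty y^\mu g(y)\,dy$,
or just $M_\mu$; the moment $M_1$ is the \emph{mass}.

The long-time behavior is expected to be governed by solutions of the
form $t^{-2/\kappa} g(t^{-1/\kappa}y)$. Their \emph{profile} $g$ solves
\begin{equation}
  \label{eq:profile}
  2g + y g' + \kappa\, \mathcal{C}(g) = 0 .
\end{equation}
Profiles with finite mass were constructed in \cite{FL05,EM06}. They
need not be integrable at $0$, so both terms of $\mathcal{C}(g)$ can be
infinite. For this reason \eqref{eq:profile} is understood weakly
(definition~\ref{dfn:profile}), and the regularity of $g$ does not
follow by simply differentiating the equation.

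\subsection{Statement of the results}

Our main purpose is to give a simple proof of the following theorem of
Ca\~nizo and Mischler \cite[Th.~1.1]{CM}.

\begin{thm}
  \label{thm:regularity}
  Let the kernel $a$ be a finite linear combination of terms of the
  form \eqref{eq:kernel}, with a common value of $\lambda$. Then every
  self-similar profile with finite mass belongs to
  $C^\infty(0,\infty)$.
\end{thm}

The coefficients of the combination may have either sign. Before
\cite{CM}, smoothness was known for $\alpha<0$ and H\"older continuity
for $\alpha \ge 0$ \cite{EM06}, and $C^1$ regularity was known for
$\alpha=0$ \cite{FL06}. The proof in \cite{CM} writes $\mathcal{C}(g)$
as a convolution of finite-part distributions and develops rules for
fractional derivatives of convolutions and products. It takes from
\cite{FL05,EM06} a bound on the moments of $g$ near $0$, and from
\cite{EM06} the case $\alpha<0$. Later, Niethammer and Vel\'azquez
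\cite{NV14} proved $BV_\loc$ regularity for a class of kernels of
degree zero, and Ferreira, Franco and Vel\'azquez \cite{FFV} proved
smoothness of profiles for a problem with injection, working in
fractional Sobolev spaces.

The other theorems of \cite{CM} (Th.~1.2 and 1.4--1.6 there) also have
short proofs, which we include. For $\alpha<0$ set
\begin{equation*}
  \Lambda(y) := 2\log y - \kappa \Big(
  M_\beta[g] \frac{y^\alpha}{\alpha}
  + M_\alpha[g] \frac{y^\beta}{\beta} \Big),
\end{equation*}
where $y^\beta/\beta$ stands for $\log y$ if $\beta=0$.

\begin{thm}
  \label{thm:zero}
  Let $g$ be a nonzero profile for the kernel \eqref{eq:kernel}.
  \begin{enumerate}
  \item If $\alpha<0$, then $M_\alpha$ and $M_\beta$ are finite, and
    $g e^{\Lambda}$ is nonincreasing and has a finite positive limit
    at $y=0$.
  \item If $\alpha=0$, then $M_\lambda$ is finite, and
    $y^{\tau-1}\int_y^\infty g$ is nonincreasing, where
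    $\tau := 2-\kappa M_\lambda$.
  \end{enumerate}
\end{thm}

\begin{thm}
  \label{thm:uniqueness}
  Two profiles for the kernel \eqref{eq:kernel} coincide in each of
  the following cases:
  \begin{enumerate}
  \item $\alpha<0$, and they have the same $M_\alpha$, the same
    $M_\beta$ and the same limit of $g e^\Lambda$ at $y=0$;
  \item $\alpha=0$, and they have the same $M_1$ and the same
    $M_\lambda$.
  \end{enumerate}
\end{thm}

When $\alpha=\beta<0$, Lauren\c{c}ot \cite{L18} has shown that the mass
alone determines the profile.

\subsection{Method of proof}

Merging with a cluster of size $z$ shifts the size by $z$. In the
equation, the clusters smaller than $\epsilon$ therefore contribute an
average of differences $f(y)-f(y-z)$, with a weight $\nu(z)$. Such a
term may cost one derivative, as much as $yg'$ does. The earlier
arguments use information on $g$ near $0$ to show that it costs
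strictly less, and then iterate a fractional gain. We let it cost a
whole derivative, and observe that it does so with the coefficient
$\int_0^\epsilon z \abs{\nu(z)}\,dz$. This is small by the very
definition of a profile, so the term can be moved to the left-hand side
and inverted. All remaining terms are as regular as $g$.

The closest precedent we know is the $BV$ estimate in \cite{NV14}, where
the small sizes are also separated, and the corresponding operator is
applied finitely many times to a test function with the help of an
additional moment bound. Geometric series are a classical tool for
renewal equations, and are used to study the smoothness of their
solutions in \cite{CKS,DS}.

For theorems~\ref{thm:zero} and~\ref{thm:uniqueness} we start from the
well-known flux form of the equation \cite{vDE,FL05}. The integrating
factor $e^\Lambda$, the idea of solving from $y=0$ as for an ordinary
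differential equation, and the final rescaling argument are those of
\cite{CM}. For $\alpha=0$ we use the Bernstein transform, as Menon and
Pego \cite{MP} did for the solvable kernels. This removes the need for
the asymptotics of \cite{FL06}.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} recalls the definition of a profile, and
section~\ref{sec:regularity} proves theorem~\ref{thm:regularity}.
Theorems~\ref{thm:zero} and~\ref{thm:uniqueness} are proved in
sections~\ref{sec:zero} and~\ref{sec:uniqueness}, which play no part in
the proof of regularity. No result on coagulation equations is assumed.

\section{Preliminaries: the weak equation}
\label{sec:prelim}

We use the same notion of solution as \cite{CM}. Double integrals are
over $(0,\infty)^2$, and functions on $(0,\infty)$ are extended by zero
to $\RR$.

\begin{dfn}
  \label{dfn:profile}
  A \emph{self-similar profile} is a function $g \ge 0$ on
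  $(0,\infty)$ with finite mass such that
  \begin{equation}
    \label{eq:finite}
    \iint x z\, a(x,z) g(x) g(z)\,dx\,dz < \infty
  \end{equation}
  and, for all $\phi \in C_c^\infty(0,\infty)$,
  \begin{equation}
    \label{eq:weak}
    \int (y\phi'-\phi)\, g
    = \frac{\kappa}{2} \iint a(x,z) g(x) g(z)
    \big[\phi(x+z)-\phi(x)-\phi(z)\big]\,dx\,dz .
  \end{equation}
\end{dfn}

Collecting equal monomials in the kernel, write
\begin{equation*}
  \kappa\, a(x,z) = \sum_{i=1}^d c_i\, x^{\alpha_i} z^{\beta_i},
  \qquad c_i \ne 0, \quad \alpha_1 < \dots < \alpha_d,
  \quad \beta_i = \lambda-\alpha_i,
\end{equation*}
and associate to a profile $g$ the functions
\begin{equation*}
  u := y^2 g, \qquad
  f_i := y^{1+\alpha_i} g, \qquad
  \nu_i := c_i\, y^{\beta_i} g .
\end{equation*}

\begin{lem}
  \label{lem:weak}
  The functions $f_i$ and $y\nu_i$ are integrable, and for all
  $\psi \in C_c^\infty(0,\infty)$,
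  \begin{equation}
    \label{eq:main}
    \int u\,\psi'
    = \sum_i \iint f_i(x)\, \nu_i(z)
    \big[\psi(x+z)-\psi(x)\big]\,dx\,dz .
  \end{equation}
\end{lem}

\begin{proof}
  We may assume that $g$ is nonzero. By \eqref{eq:finite} there is a
  $z$ with $\int x\,a(x,z) g(x)\,dx<\infty$. For this $z$, $a(x,z)$ is
  comparable to $x^{\alpha_1}$ near $0$ and to $x^{\alpha_d}$ near
  $\infty$, so every $f_i$ is integrable. By symmetry each $\beta_i$ is
  one of the $\alpha_j$, so $y\nu_i$ is integrable too.

  Take $\phi=y\psi$ in \eqref{eq:weak}. Then $y\phi'-\phi=y^2\psi'$,
  and the bracket equals
  \begin{equation*}
    x\big[\psi(x+z)-\psi(x)\big] + z\big[\psi(x+z)-\psi(z)\big].
  \end{equation*}
  Both terms are bounded by $xz\norm{\psi'}_\infty$, and by symmetry
  they give the same integral.
\end{proof}

\section{Local regularity}
\label{sec:regularity}

For an integer $n \ge 0$, let $\norm{w}_n := \sum_{j \le n}
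\|w^{(j)}\|_{L^1}$ be the norm of $W^{n,1}(\RR)$. We need only the
elementary inequalities
\begin{equation}
  \label{eq:elementary}
  \norm{k*w}_n \le \norm{k}_{L^1}\norm{w}_n,
  \qquad
  \norm{\eta w}_n \le C_n \norm{\eta}_{C^n}\norm{w}_n .
\end{equation}

\begin{prp}
  \label{prp:gain}
  If a profile $g$ is in $W^{n,1}_\loc(0,\infty)$, then it is in
  $W^{n+1,1}_\loc(0,\infty)$.
\end{prp}

\begin{proof}
  Fix $\chi \in C_c^\infty(0,\infty)$, with support in $[2b,R]$, $b>0$.
  We must show that $v := \chi u$ is in $W^{n+1,1}(\RR)$. Fix also
  $\zeta \in C_c^\infty(0,\infty)$ equal to $1$ on $[b,R]$, and put
  $\eta_i := y^{\alpha_i-1}\zeta$, so that $\chi f_i = \eta_i v$.

  \medskip\noindent
  \textbf{Step 1: Small clusters give a contraction.}
  For $0<\epsilon<b$ take a smooth function $0 \le \rho \le 1$, equal
  to $1$ on $(0,\epsilon/2]$ and to $0$ on $[\epsilon,\infty)$. Split
  $\nu_i$ into $\nu_i^0 := \rho\nu_i$ and $\nu_i^1 := (1-\rho)\nu_i$,
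  and define
  \begin{equation*}
    k_i(s) := \int_s^\infty \nu_i^0(z)\,dz \quad (s>0),
    \qquad
    Tw := \sum_i k_i * (\eta_i w).
  \end{equation*}
  By lemma~\ref{lem:weak}, $\nu_i^1$ is integrable and
  \begin{equation*}
    \norm{k_i}_{L^1} \le \int_0^\epsilon z\abs{\nu_i(z)}\,dz
    \longrightarrow 0 \qquad \text{as } \epsilon \to 0 .
  \end{equation*}
  The $\eta_i$ do not depend on $\epsilon$. Hence, by
  \eqref{eq:elementary}, we can fix $\epsilon$ so that $T$ has norm at
  most $1/2$ both on $L^1(\RR)$ and on $W^{n+1,1}(\RR)$.

  \medskip\noindent
  \textbf{Step 2: The equation for $v$.}
  Take $\psi=\chi\varphi$ in \eqref{eq:main}, with
  $\varphi \in C_c^\infty(\RR)$. The left-hand side is
  $\int v\varphi' + \int \chi' u\varphi$. On the right, the
  contribution of $\nu_i^1$ is
  $\int \varphi\chi\,\big(f_i*\nu_i^1 - f_i\int\nu_i^1\big)$. For
  $\nu_i^0$ we write
  \begin{equation*}
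    \psi(x+z)-\psi(x)
    = \chi(x)\int_0^z \varphi'(x+s)\,ds
    + \big[\chi(x+z)-\chi(x)\big]\varphi(x+z).
  \end{equation*}
  Both terms are $O(z)$, so Fubini's theorem applies. They contribute
  $\int \varphi'\,\big(k_i*(\chi f_i)\big)$ and $\int \varphi\, h_i$
  respectively, where
  \begin{equation*}
    h_i(y) := \int_0^\epsilon \nu_i^0(z)
    \big[\chi(y)-\chi(y-z)\big] f_i(y-z)\,dz .
  \end{equation*}
  Since $\chi f_i=\eta_i v$, we have shown that, in distributions on
  $\RR$,
  \begin{equation}
    \label{eq:v}
    (v-Tv)' = \chi' u + \sum_i \Big(
    \chi f_i \int \nu_i^1 - \chi\,(f_i*\nu_i^1) - h_i \Big).
  \end{equation}

  \medskip\noindent
  \textbf{Step 3: The right-hand side of \eqref{eq:v} is in
    $W^{n,1}(\RR)$.}
  For $\chi' u$ and $\chi f_i$ this is the hypothesis. Next, on the
  support of $\chi$ the convolution $f_i*\nu_i^1$ involves only the
  values of $\nu_i^1$ on $(-\infty,R]$. As $\nu_i^1$ vanishes near $0$,
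  it agrees there with an element of $W^{n,1}(\RR)$. Since
  $f_i \in L^1$, \eqref{eq:elementary} gives
  $\chi\,(f_i*\nu_i^1) \in W^{n,1}(\RR)$. Finally, the bracket in $h_i$
  vanishes unless $y-z \in [b,R]$, so we may replace $f_i$ by
  $\zeta f_i$ in $h_i$. As a function of $y$, the bracket has $C^n$
  norm at most $z\norm{\chi}_{C^{n+1}}$. Therefore
  \begin{equation*}
    \norm{h_i}_n \le C_n \norm{\chi}_{C^{n+1}} \norm{\zeta f_i}_n
    \int_0^\epsilon z\abs{\nu_i(z)}\,dz < \infty .
  \end{equation*}

  \medskip\noindent
  \textbf{Step 4: Conclusion.}
  The function $w := v-Tv$ is integrable and $w' \in W^{n,1}(\RR)$, so
  $w \in W^{n+1,1}(\RR)$. By step 1, $v=\sum_{j \ge 0} T^j w$ in
  $L^1(\RR)$, and this series converges also in $W^{n+1,1}(\RR)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:regularity}]
  A profile is locally integrable on $(0,\infty)$. By
  proposition~\ref{prp:gain} and induction it lies in
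  $W^{n,1}_\loc(0,\infty)$ for all $n$, so it agrees almost everywhere
  with a smooth function.
\end{proof}

\begin{rem}
  Besides local integrability of $g$, the proof uses only
  \eqref{eq:finite} and \eqref{eq:weak}. The finiteness of the mass and
  the bounds on the exponents in \eqref{eq:kernel} are not needed.
\end{rem}

\section{Behavior at $y=0$}
\label{sec:zero}

From now on $a$ is the kernel \eqref{eq:kernel}, $g$ is a nonzero
profile, and $C$ denotes various constants. The \emph{mass flux}
\begin{equation*}
  J(y) := \int_0^y \!\! \int_{y-x}^\infty
  x\,a(x,z) g(x) g(z)\,dz\,dx
\end{equation*}
is integrable by \eqref{eq:finite}, and the right-hand side of
\eqref{eq:main} equals $\kappa\int J\psi'$. Hence $y^2g-\kappa J$ is
constant. Its quotient by $y$ is integrable on $(1,\infty)$, because the
mass is finite, and so
\begin{equation}
  \label{eq:flux}
  y^2 g = \kappa J \qquad \text{almost everywhere.}
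\end{equation}
It follows that \eqref{eq:main}, and with it \eqref{eq:weak} for
$\phi=y\psi$, holds for all smooth $\psi$ with bounded derivative.

\subsection{Kernels with $\alpha<0$}

\begin{proof}[Proof of theorem~\ref{thm:zero}, part 1]
  Let $m(y) := \int_0^y x^{1+\alpha} g(x)\,dx$, and choose $y_0<1$ with
  $c := \kappa\int_{y_0}^\infty z^\beta g(z)\,dz>0$. By
  \eqref{eq:flux},
  \begin{equation}
    \label{eq:m}
    y^{1-\alpha} m'(y) = y^2 g(y) \ge c\,m(y)
    \qquad \text{for } 0<y<y_0 .
  \end{equation}
  Thus $m(y)\exp(c\,y^\alpha/\abs{\alpha})$ is nondecreasing there, and
  $m$ vanishes at $0$ faster than any power. Summing over dyadic
  intervals, all moments of $g$ converge at $0$, so
  $M_\alpha,M_\beta<\infty$. Then $J \le (M_\alpha+M_\beta)\,m$ on
  $(0,1)$, and $g$ too vanishes at $0$ faster than any power.

  Both terms of $\mathcal{C}(g)$ are now finite and continuous, and
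  \eqref{eq:profile} holds pointwise. For $K := g e^\Lambda$ it reads
  \begin{equation}
    \label{eq:K}
    K' = -\frac{\kappa}{y}\, e^{\Lambda} Q,
    \qquad
    Q(y) := \frac12\int_0^y a(x,y-x) g(x) g(y-x)\,dx .
  \end{equation}
  So $K$ is nonincreasing and, being nonzero, positive near $0$. For
  $z \le x \le 1$ we have
  $a(x,z)g(z) \le 2x^\alpha z^\alpha g(z) \le Cx^{1+\alpha}$. By
  symmetry and \eqref{eq:m}, for $y<y_0$,
  \begin{equation*}
    Q(y) = \int_{y/2}^y a(x,y-x) g(x) g(y-x)\,dx
    \le C m(y) \le C y^2 g(y).
  \end{equation*}
  Hence $\abs{K'/K} \le Cy$ near $0$, and $\log K$ has a finite limit.
\end{proof}

\subsection{Kernels with $\alpha=0$}

\begin{proof}[Proof of theorem~\ref{thm:zero}, part 2]
  Here $a(x,z)=x^\lambda+z^\lambda$ with $0 \le \lambda<1$. For $p>0$
  let $B(p) := \int (1-e^{-py})\, g(y)\,dy$. The function
  $\phi=1-e^{-py}$ is admissible in \eqref{eq:weak}, since $\phi/y$ has
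  bounded derivative, and it turns the bracket into $-\phi(x)\phi(z)$.
  We get
  \begin{equation}
    \label{eq:B0}
    \frac{pB'(p)}{B(p)}
    = 1-\kappa\int (1-e^{-py})\, y^\lambda g(y)\,dy .
  \end{equation}
  The left-hand side is positive, so $\kappa M_\lambda \le 1$ by
  letting $p \to \infty$. With $\sigma := \tau-1=1-\kappa M_\lambda$ and
  $L(p) := \int e^{-py} y^\lambda g(y)\,dy$, this becomes
  \begin{equation}
    \label{eq:B}
    B' = (\sigma+\kappa L)\,\frac{B}{p} .
  \end{equation}
  Now $B'$ and $B/p$ are the Laplace transforms of $yg$ and of
  $G(y) := \int_y^\infty g$. Hence
  $yg=\sigma G+\kappa\, G*(y^\lambda g) \ge \sigma G$, which says that
  $(y^\sigma G)' \le 0$.
\end{proof}

\section{Partial uniqueness}
\label{sec:uniqueness}

Let $g_1,g_2$ be as in theorem~\ref{thm:uniqueness}; we mark with an
index the objects associated to each. If one of them is zero then so is
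the other, as they share a moment. So we assume that both are nonzero.

\subsection{Proof for $\alpha<0$}

The two profiles have the same $\Lambda$. Fix $R>0$ and let
$D(y) := \sup_{(0,y]}\abs{K_1-K_2}$, which is bounded by
theorem~\ref{thm:zero}. Since $\Lambda'<0$ near $0$, we have
$e^{-\Lambda(x)} \le Ce^{-\Lambda(y)}$ for $x \le y \le R$. Also
$g_1,g_2$ are bounded on $(0,R]$. Thus, for $y \le R$,
\begin{align*}
  \abs{Q_1-Q_2}(y)
  &\le \frac12\int_0^y a(x,y-x) \abs{g_1-g_2}(x)\,(g_1+g_2)(y-x)\,dx
  \\
  &\le C D(y)\, e^{-\Lambda(y)}\, y^{1+\lambda}.
\end{align*}
As $K_1-K_2$ tends to $0$ at $y=0$, \eqref{eq:K} gives
$D(y) \le C\int_0^y s^\lambda D(s)\,ds$ on $(0,R]$. Since $\lambda>-1$,
Gronwall's lemma shows that $D=0$ there, and $R$ is arbitrary. \qed

\subsection{Proof for $\alpha=0$}

If $\lambda=0$, then \eqref{eq:B0} says that $(p/B)'=1$. Hence
$p/B=p+1/M_1$, and the mass determines $g$. Assume from now on that
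$0<\lambda<1$.

\medskip\noindent
\textbf{Step 1: Behavior as $p \to \infty$.}
By \eqref{eq:B}, $B(p) \ge B(1)p^\sigma$ for $p \ge 1$. On the other
hand $B(p)=o(p^\lambda)$ by dominated convergence, as
$1-e^{-py} \le (py)^\lambda$. So $\delta := (\lambda-\sigma)/2$ is
positive. Writing $y^{\lambda-1}$ as a Laplace transform, and by a
change of variables, we have for all $\gamma<\lambda$
\begin{equation}
  \label{eq:L}
  \begin{gathered}
    L(p) = \frac{1}{\Gamma(1-\lambda)}
    \int_0^\infty s^{-\lambda} B'(p+s)\,ds,
    \\
    \int_0^\infty s^{-\lambda}(p+s)^{\gamma-1}\,ds
    = C_\gamma\, p^{\gamma-\lambda}.
  \end{gathered}
\end{equation}
Since $L(p) \to 0$, \eqref{eq:B} gives $B(p)=O(p^{\sigma+\delta})$ and
$B'(p)=O(p^{\sigma+\delta-1})$. Then $L(p)=O(p^{-\delta})$ by
\eqref{eq:L}. Integrating \eqref{eq:B}, we see that $p^{-\sigma}B(p)$
has a limit $A \in (0,\infty)$ and that
\begin{equation}
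  \label{eq:Bprime}
  B'(p) = A\,p^{\sigma-1}\big(\sigma+\kappa L(p)\big)
  \exp\Big(-\kappa\int_p^\infty L(q)\,\frac{dq}{q}\Big).
\end{equation}

\medskip\noindent
\textbf{Step 2: $M_\lambda$ and $A$ determine the profile.}
Suppose that two profiles share $M_\lambda$, hence $\sigma$, and $A$.
For $P \ge 1$ the number
$N := \sup_{p \ge P} p^\delta\abs{L_1(p)-L_2(p)}$ is finite. By
\eqref{eq:Bprime} and the bounds $0 \le L_j \le M_\lambda$, we have
$\abs{B_1'(p)-B_2'(p)} \le CNp^{\sigma-\delta-1}$ for $p \ge P$, with
$C$ independent of $P$. Then \eqref{eq:L} gives
$\abs{L_1(p)-L_2(p)} \le CNp^{-3\delta}$, so that
$N \le CP^{-2\delta}N$. Hence $N=0$ for large $P$, and the profiles are
equal by uniqueness for the Laplace transform.

\medskip\noindent
\textbf{Step 3: Rescaling.}
For $\mu>0$, homogeneity shows that $\mu^{1+\lambda}g_1(\mu y)$ is again
a profile. This change preserves $M_\lambda$, multiplies $A$ by
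$\mu^{\lambda-\sigma}$ and multiplies the mass by $\mu^{\lambda-1}$. By
step 2, for a suitable $\mu$ the rescaled profile is $g_2$. The masses
of $g_1$ and $g_2$ being equal, $\mu=1$. \qed

\end{document}
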